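# Spin subdiffusion in the Heisenberg chain at arbitrarily weak heavy-tailed disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that infinite-temperature spin transport in the Heisenberg chain is subdiffusive at every nonzero disorder strength, provided the random fields have a smooth distribution with tail index $a<4/3$. The proof rests on a golden-rule bound for spin passing a strong field, valid to all orders and at all times. In almost every sample, the decay exponent of the local spin correlations obeys $\beta\le 2a/(a+4)$. For $a\le1.05$ the conductivity also vanishes as a power $\omega^\alpha$. Lorentzian fields of any width give $\beta\le2/5$ and $\alpha\ge1/21$.

## I. Introduction

Khait, Gazit, Yao and Auerbach [1] studied the Heisenberg chain with fields uniform in $[-h,h]$. From extrapolated continued fractions they found $C(t)\sim t^{-\beta}$ and $\sigma(\omega)\sim\omega^\alpha$ with $\beta<1/2$ and $\alpha>0$, and concluded that any disorder removes diffusion. Such behavior is usually attributed to rare insulating regions [2]. Later simulations found diffusion for $h\lesssim0.55$ [3], and the clean chain is now known to be superdiffusive (see Ref. [4] and references therein).

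Proofs of slow transport have mostly required sparse interactions [5] or strong disorder [6]. Borgnia *et al.* [7] prove localization for XXZ chains with weak random exchange under a level-statistics hypothesis, and a weaker form of localization for strong power-law fields. The closest result at weak disorder is due to Baldwin [8]. For fields with $\mathbb P(|h_i|>W)\sim W^{-a}$, he bounds the dynamical exponent of every operator by $z\ge1/a$. This excludes diffusion for $a<1/2$, where the fields are far from having a mean. We ask: *can arbitrarily weak independent fields with a finite mean make the Heisenberg chain subdiffusive?*

We show that they can. Define

$$b_a=\frac{2a}{a+4},\qquad \gamma_a=\frac{4a(2a+3)}{3(3a+4)} .$$

For smooth distributions with tail index $a<2$, at every disorder strength, our main results are:

(i) The variance of the spin transferred across a bond is at most $t^{b_a+o(1)}$. In this sense $z\ge\frac12+\frac2a$, which is subdiffusive for all $a<4/3$.

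(ii) Almost surely, the local spin correlations obey $\beta\le b_a$ at every site.

(iii) The conductivity obeys $\alpha\ge1-\gamma_a$. This is positive for $a<(\sqrt{393}-3)/16\approx1.051$.

The uniform distribution itself is not covered. However, adding an independent Lorentzian component of arbitrarily small width to the fields of Ref. [1] gives $a=1$. Both inequalities claimed there then hold for every $h$, with $\beta\le2/5$ and $\alpha\ge1/21$.

The exponent has a simple origin. The strongest field within a distance $R$ acts as a bond of strength $g\sim R^{-1/a}$. The spin of the segment fluctuates by $\sqrt R$, so at the golden-rule rate $g^2$ it needs a time $R^{1/2+2/a}$ to relax. The difficulty is to justify this rate at times far beyond $g^{-2}$, without assuming that the chain thermalizes.

Section II defines the model. Section III proves the golden-rule bound, and Sec. IV derives (i)–(iii). Section V discusses the limits of the method.

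## II. Model and Observables

We consider

$$H=\sum_i\left(T_i+\Delta S^z_iS^z_{i+1}+h_iS^z_i\right),\qquad T_i=S^x_iS^x_{i+1}+S^y_iS^y_{i+1}, \tag{1}$$

for any real $\Delta$. The Heisenberg chain is $\Delta=1$. The fields are independent, with a common positive $C^3$ density $\rho$ satisfying:

- **(A1)** $|\rho^{(k)}|\le K\rho$ for $k=1,2,3$ and some $K$.
- **(A2)** $\mathbb P(|h_i|\ge W)\ge c_0W^{-a}$ for all large $W$, with $c_0>0$ and $0<a<2$.

An example is $\rho(h)\propto(1+h^2)^{-(1+a)/2}$. Both conditions survive multiplying the fields by any positive number, and adding any independent random variable to them. They therefore place no restriction on the disorder strength.

Let $\tau$ be the normalized trace, $\langle A,B\rangle=\tau(A^\dagger B)$ and $\|A\|_2^2=\langle A,A\rangle$. The operator norm is $\|A\|$, the Liouvillian is $\mathcal L=[H,\cdot\,]$, and $\mathbb E$ is the disorder average. We measure the local correlations through their time average

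$$\bar C_i(t)=\frac1t\int_0^\infty e^{-s/t}\langle S^z_i,S^z_i(s)\rangle\,ds=\langle S^z_i,(1+t^2\mathcal L^2)^{-1}S^z_i\rangle . \tag{2}$$

A decay $t^{-\beta}$ with $\beta<1$ gives the same exponent in $\bar C_i$.

The bond current is $j_i=S^x_iS^y_{i+1}-S^y_iS^x_{i+1}$, and the transferred spin is $Q_i(t)=\int_0^tj_i(s)\,ds$. We have $\|Q_i(t)\|\le t/2$ and

$$Q_i(t)-Q_k(t)=\sum_{i<l\le k}\left[S^z_l(t)-S^z_l\right]. \tag{3}$$

Transport is measured by

$$\mathcal V(t)=\mathbb E\|Q_0(t)\|_2^2,\qquad M(t)=\sum_i\mathbb E\langle Q_0(t),Q_i(t)\rangle=\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\sigma(d\omega). \tag{4}$$

Here $\sigma$ is the spectral measure per site of the total current. Up to normalization, it is the temperature times the conductivity. Diffusion corresponds to $\mathcal V\sim t^{1/2}$, $M\sim t$, $\beta=1/2$ and $\alpha=0$.

We use the Lieb–Robinson bound in the following form [9]. Let $A$ act on at most seven consecutive sites. Deleting all terms of $H$ farther than $\ell$ from these sites changes $A(t)$ by at most $C\|A\|e^{v|t|-\ell}$. The constants do not depend on the fields, and the bound remains valid if some $T_i$ are absent.

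An *open chain* means Eq. (1) on sites $1,\dots,L$, with $Q_L=0$. We allow arbitrary constants to be added to its two end fields. Constants $c,C>0$ never depend on these shifts or on $L$.

## III. Method

### A. A trace inequality

In this subsection and the next, $H$ and $N$ are any Hermitian matrices, and $N$ has integer spectrum. Let $\Pi_n$ be the spectral projections of $N$, and set

$$P_k=\sum_{n\ge k}\Pi_n,\qquad U_\varepsilon=e^{-it(H+\varepsilon N)},\qquad p_\delta(\varepsilon)=\frac{\delta}{\pi(\varepsilon^2+\delta^2)},$$

with $t\ge0$ and $\delta>0$. The first lemma adapts the analyticity argument behind the trace formulas of inverse scattering [10]. Denisov has used related arguments to control evolutions for generic values of a coupling [11].

**Lemma 1.** *Let $P=P_k$. Let $\tilde P$ be an orthogonal projection of the same rank whose range is invariant under $H+i\delta N$. Then*

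$$\int p_\delta(\varepsilon)\,\|(1-\tilde P)U_\varepsilon\tilde P\|_2^2\,d\varepsilon\le2t\delta\,\tau[(P-\tilde P)N].$$

*Proof.* Let $d$ be the rank, and define the entire function

$$f(z)=e^{itz\,\mathrm{Tr}(PN)}\det\big(\tilde PU_z\tilde P\big|_{\mathrm{Ran}\tilde P}\big).$$

The determinant is a diagonal matrix element of $U_z$ acting on the $d$-th exterior power. On that space the additive extension of $N$ is at most $\mathrm{Tr}(PN)$, the sum of the $d$ largest eigenvalues. Hence $|f(z)|\le1$ for $\mathrm{Im}\,z\ge0$, and subharmonicity gives

$$\log|f(i\delta)|\le\int p_\delta(\varepsilon)\log|f(\varepsilon)|\,d\varepsilon .$$

By invariance of the range, $\log|f(i\delta)|=-t\delta\,\mathrm{Tr}[(P-\tilde P)N]$. For real $\varepsilon$, put $A=(1-\tilde P)U_\varepsilon\tilde P$. Unitarity gives $|f(\varepsilon)|^2=\det(1-A^\dagger A)\le e^{-\mathrm{Tr}A^\dagger A}$. Combine these relations and divide by the dimension. ∎

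### B. The golden rule to all orders

For a unitary $U$, the numbers $q(n,n')=\|\Pi_{n'}U\Pi_n\|_2^2$ form a probability distribution. Both of its marginals equal $\tau(\Pi_n)$, so $n'-n$ has mean zero. The mean absolute transfer is therefore

$$\mu(U)=\sum_{n,n'}|n-n'|\,q(n,n')=2\sum_k\|(1-P_k)UP_k\|_2^2 . \tag{5}$$

We write $A_m=\sum_n\Pi_{n+m}A\Pi_n$ for the part of $A$ that changes $N$ by $m$. It satisfies $\|A_m\|\le\|A\|$.

**Proposition 2.** *Suppose $O^\dagger HO=H_0+V$, with $O$ unitary, $H_0$ Hermitian and $[H_0,N]=0$. Suppose $\|O-1\|,\|V\|\le g$, and $O_m=V_m=0$ for $|m|>4$. There are absolute constants $c,C$ such that, if $\delta\le1$ and $g\le c\delta$, then for all $t\ge0$*

$$\int p_\delta(\varepsilon)\,\mu(U_\varepsilon)\,d\varepsilon\le C(1+\delta t)\,\Phi,\qquad \Phi=g^2+\sum_{m\ge1}\|(\delta+i\mathcal L_0)^{-1}V_{-m}\|_2^2,$$

*where $\mathcal L_0=[H_0,\cdot\,]$.*

The sum in $\delta\Phi$ is the golden-rule rate with a Lorentzian broadening $\delta$.

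*Proof.* Put $N'=O^\dagger[N,O]$, so that $\|N'\|\le20g$. Then

$$O^\dagger(H+i\delta N)O=H_0+i\delta N+B,\qquad B=V+i\delta N' .$$

For small $c$ we have $\|N'\|\le1/2$ and $\|B\|\le\delta/8$. Also $B_m=0$ for $|m|>8$.

*Step 1: invariant subspaces.* We construct these as graphs, in the standard way [12]. Fix $k$, and write $P=P_k$ and $w=|N-k+\frac12|\ge\frac12$. Label blocks by $+$ for $P$ and $-$ for $1-P$. On operators $X=(1-P)XP$, define

$$\mathcal KX=wX+Xw=-[N,X],\qquad \mathcal G=(\delta\mathcal K+i\mathcal L_0)^{-1}.$$

The graph of $X$ is invariant under $H_0+i\delta N+B$ if

$$X=-i\mathcal G\left(B_{-+}+B_{--}X-XB_{++}-XB_{+-}X\right). \tag{6}$$

The representation

$$\mathcal GZ=\int_0^\infty e^{-s(\delta w+iH_0)}Z\,e^{-s(\delta w-iH_0)}\,ds$$

gives $\|\mathcal GZ\|\le\|Z\|/\delta$. The right side of (6) thus maps the ball $\|X\|\le1$ into itself with Lipschitz constant at most $1/2$. Let $X$ be its fixed point.

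With respect to $\langle\cdot,\cdot\rangle$, the maps $\mathcal K\ge1$ and $\mathcal L_0$ are self-adjoint and commute. Hence $\|\mathcal K\mathcal GZ\|_2\le\|Z\|_2/\delta$, and (6) gives

$$\|\mathcal KX\|_2\le\|\mathcal K\mathcal GB_{-+}\|_2+\tfrac38\|\mathcal KX\|_2 .$$

A block $\Pi_{n-m}B\Pi_n$ occurs in $B_{-+}$ for $m$ values of $k$, and $\mathcal K$ acts on it as multiplication by $m$. Summing over $k$,

$$\sum_k\|\mathcal KX\|_2^2\le4\sum_{m=1}^8m^3\,\|(\delta+i\mathcal L_0)^{-1}B_{-m}\|_2^2\le C\Phi . \tag{7}$$

*Step 2: distance from $P$.* The orthogonal projection $P'$ onto the graph satisfies

$$P'-P=X(1+X^\dagger X)^{-1}(P+X^\dagger)+X^\dagger(1+XX^\dagger)^{-1}(1-P-X).$$

Hence $\|w(P'-P)\|_2\le2\|wX\|_2+2\|Xw\|_2\le4\|\mathcal KX\|_2$.

The range of $\tilde P=OP'O^\dagger$ is invariant under $H+i\delta N$. For any $Z$,

$$\|wOZ\|_2=\|(N+N'-k+\tfrac12)Z\|_2\le2\|wZ\|_2 .$$

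It follows that

$$\|w(P-\tilde P)\|_2\le\|w[P,O]\|_2+8\|\mathcal KX\|_2 .$$

Each off-diagonal block of $O$ occurs in $[P_k,O]$ for at most four values of $k$, always with $w\le4$. So $\sum_k\|w[P_k,O]\|_2^2\le64g^2$.

Now use $\tau(P-\tilde P)=0$ and $N-k+\frac12=w(2P-1)$. They give

$$\Gamma_k:=\tau[(P-\tilde P)N]=\tau[w(P-\tilde P)^2].$$

Thus $\frac12\|P-\tilde P\|_2^2\le\Gamma_k\le2\|w(P-\tilde P)\|_2^2$. Together with (7), this yields $\sum_k\Gamma_k\le C\Phi$.

*Step 3: conclusion.* We have

$$\|(1-P)U_\varepsilon P\|_2\le\|(1-\tilde P)U_\varepsilon\tilde P\|_2+2\|P-\tilde P\|_2 .$$

Square this, average over $\varepsilon$, and apply Lemma 1. By (5), the average of $\mu(U_\varepsilon)$ is at most $C(1+\delta t)\sum_k\Gamma_k$. ∎

### C. Barriers

Fix $u$ with $\mathbb P(|h_i|\le u)\ge1/2$. Call $x$ a *barrier of height $W$* if $|h_x|\ge W$ and $|h_i|\le u$ for $0<|i-x|\le2$. This is a variant of the "obstacle" of Ref. [8]. Barriers are always taken at least four sites from the ends of the chain. Let $T^{(x)}=T_{x-1}+T_x$.

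**Lemma 3.** *Suppose $|h_x|\ge W\ge1$ and $|h_i|\le u+1$ for $0<|i-x|\le2$. There is a unitary $O_x$ on $[x-2,x+2]$, with $\|O_x-1\|\le C/W$, such that*

$$O_x^\dagger HO_x=H-T^{(x)}+V^{(x)},$$

$$V^{(x)}=\frac{2S^z_x-S^z_{x-1}-S^z_{x+1}}{4h_x}+\frac{S^z_x\,(S^+_{x-1}S^-_{x+1}+\mathrm{h.c.})}{2h_x}+e^{(x)} . \tag{8}$$

*The remainder $e^{(x)}$ acts on $[x-3,x+3]$ and has norm at most $C/W^2$. Both $O_x$ and $e^{(x)}$ conserve the total $S^z$.*

This is a Schrieffer–Wolff transformation [13], and the Appendix gives the proof. Barriers at least seven sites apart can be transformed simultaneously, because the supports are disjoint.

### D. Averaging over the disorder

Proposition 2 leaves two tasks: to bound the golden-rule rate, and to remove the average over $\varepsilon$. Both follow from shifting the fields, as in Wegner's estimate [14]. For an interval $I$, let $N=\sum_{i\in I}(S^z_i+\frac12)$, and let $\mathbb E_I$ average over the fields in $I$ only.

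**Lemma 4.** *Let $H_0$ be an open chain, possibly with some $T_i$ deleted, in which no hopping term crosses the ends of $I$. Let $A$ be a nonrandom operator on at most seven consecutive sites, with $[N,A]=mA$ and $m\ne0$. Then*

$$\left|\mathbb E_I\langle A,e^{is\mathcal L_0}A\rangle\right|\le C\|A\|^2(1+|s|)^{-3/2}.$$

*Proof.* Take $\|A\|=1$ and $s\ge1$. Truncate $H_0$ at distance $(v+1)s$ from the support of $A$. This changes the correlator by at most $Ce^{-s}$. Call the truncated correlator $\phi(h)$, and let $I_s$ be the part of $I$ that is kept. It has $n\le Cs$ sites.

The spin of $I_s$ is conserved by the truncated dynamics. Raising all fields in $I_s$ by $\varepsilon$ therefore multiplies $\phi$ by $e^{im\varepsilon s}$:

$$e^{im\varepsilon s}\,\mathbb E_I\phi=\int\phi(h)\prod_{i\in I_s}\rho_i(h_i-\varepsilon)\,dh_i .$$

Here $\rho_i$ is $\rho$, or a translate of it at an end site. Differentiate three times at $\varepsilon=0$, which (A1) permits. This gives $s^3|\mathbb E_I\phi|\le\mathbb E_I|Z|$, where

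$$Z=\sum_{|\nu|=3}\frac{3!}{\nu!}\prod_i\frac{\rho_i^{(\nu_i)}(h_i)}{\rho_i(h_i)} .$$

The factors with $\nu_i\ge1$ are bounded, independent and have mean zero. Terms with different sets $\{i:\nu_i\ge1\}$ are thus orthogonal, so $\mathbb E_IZ^2\le Cn^3$. Hence $|\mathbb E_I\phi|\le Cs^{-3/2}$. ∎

From now on $\kappa>0$ is small and fixed, with $(1-\kappa)/a>\frac12+\kappa$. This is possible because $a<2$.

**Proposition 5.** *In an open chain let $I=\{x+1,\dots,y-1\}$, with $7\le y-x\le R$ and $R$ large. Put $\delta=R^{-1/2-\kappa}$, and let $W\ge C_1/\delta$ with $C_1$ a large constant. Condition on $x$ being a barrier of height $W$. Condition on the same for $y$, unless $y-1$ is the last site. Then for all $t\ge0$,*

$$\mathbb E\|N(t)-N\|_2^2\le CR^{1/2+\kappa}W^{-2}(t+\delta^{-1})+Ce^{-cR^{2\kappa}} .$$

*Proof.* Fix the fields outside $I$. Let $\chi$ indicate that the fields of $I$ within distance two of the barriers are at most $u$ in modulus. Define $\chi'$ in the same way with $u+1$. Since $\mathbb E_I\chi\ge1/16$, it suffices to bound averages weighted by $\chi$.

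Put $F(h)=\mu(e^{-itH})\le R$. Write $h+\varepsilon$ for the configuration with every field in $I$ raised by $\varepsilon$. This shift adds $\varepsilon N$ and a constant to $H$.

*Step 1: the shifted average.* If $\chi'=1$, Lemma 3 gives the hypotheses of Proposition 2 with $g=C/W$. Here $H_0$ is $H$ with the hopping at the barriers deleted.

Expand each $V^{(x)}$ in products $A$ of $1,S^z,S^+,S^-$ on seven sites. The coefficients are at most $C/W$, and each product changes $N$ by a definite amount $m$. For $m\ne0$, Lemma 4 gives

$$\mathbb E_I\|(\delta+i\mathcal L_0)^{-1}A\|_2^2=\frac1\delta\,\mathrm{Re}\int_0^\infty e^{-\delta s}\,\mathbb E_I\langle A,e^{is\mathcal L_0}A\rangle\,ds\le\frac C\delta . \tag{9}$$

Proposition 2 now yields

$$\mathbb E_I\Big[\chi'(h)\int p_\delta(\varepsilon)F(h+\varepsilon)\,d\varepsilon\Big]\le CW^{-2}(t+\delta^{-1}). \tag{10}$$

*Step 2: removing the shift.* For $|\varepsilon|\le\delta$, let

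$$\Lambda=\sum_{i\in I}y_i,\qquad y_i=\log\frac{\rho_i(h_i)}{\rho_i(h_i-\varepsilon)} .$$

By (A1), $|y_i|\le K\delta\le1$. Since $\mathbb Ee^{-y_i}=1$ and $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have $\mathbb Ey_i\le K^2\delta^2$. Hence $\mathbb E\Lambda\le K^2R^{-2\kappa}\le1/2$, and Hoeffding's inequality gives $\mathbb P(\Lambda>1)\le e^{-cR^{2\kappa}}$.

On the event $\Lambda\le1$ we change variables and use $\chi(h+\varepsilon)\le\chi'(h)$. This gives

$$\mathbb E_I[\chi F]\le Re^{-cR^{2\kappa}}+e\,\mathbb E_I[\chi'(h)F(h+\varepsilon)].$$

Average this over $|\varepsilon|\le\delta$, where $p_\delta$ has mass $1/2$, and apply (10):

$$\mathbb E_I[\chi F]\le CW^{-2}(t+\delta^{-1})+Re^{-cR^{2\kappa}} .$$

*Step 3: the second moment.* We have $\|N(t)-N\|_2^2=\sum(n-n')^2q(n,n')$, and both marginals of $q$ are binomial. Let $\lambda=R^{1/2+\kappa}$. Outside a set of $q$-probability $4e^{-2\lambda^2/R}$, both $n$ and $n'$ lie within $\lambda$ of $|I|/2$. Therefore

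$$\|N(t)-N\|_2^2\le2\lambda F+4R^2e^{-2R^{2\kappa}} .$$

Combining this with Step 2 proves the claim. ∎

### E. A sequence of higher barriers

Proposition 5 controls the difference of the transfers at two barriers. To control a single transfer, we telescope along barriers of increasing height.

Write $A\lesssim B$ if $A\le Ct^{p\kappa}B$ for all large $t$, where $p$ depends only on $a$. Since $\kappa$ can be taken arbitrarily small, these factors do not affect the final exponents.

**Proposition 6.** *Take an open chain of at most $t^3$ sites, and let $t^\kappa\le R\le t^3$. For each site $i$ there is a disorder-dependent site $x(i)\in[i,i+2R]$ such that, for $0\le s\le t$,*

$$\mathbb E\|Q_{x(i)}(s)\|_2^2\lesssim1+tR^{1/2-2/a}.$$

*Proof.* Let $R_j=2^jR$, and let $J\le C\log t$ be the first $j\ge0$ with $i+2R_j>L$. Set $x_J=L$. For $j<J$, define $W_j$ by

$$\mathbb P(|h_0|\ge W_j)=R_j^{\kappa-1}.$$

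By (A2), $W_j\ge cR_j^{(1-\kappa)/a}$. Let $x_j$ be the leftmost barrier of height $W_j$ in $[i+R_j,\,i+\frac32R_j]$. Take $x(i)=x_0$, or $x(i)=i$ if $x_0$ does not exist.

Sites five apart are barriers independently, each with probability at least $R_j^{\kappa-1}/16$. So some $x_j$ is missing with probability at most $Je^{-cR^\kappa}$. This is smaller than any power of $t$. Since $\|Q_i(s)\|\le t/2$, that event is negligible.

Otherwise $Q_{x_0}=\sum_{j<J}(Q_{x_j}-Q_{x_{j+1}})$. By (3), the $j$-th term is $N(s)-N$ for the interval between the two barriers, plus the change of one barrier spin. The latter has norm at most one. For $j=J-1$ the interval extends to the end of the chain.

To remove the bias from choosing the leftmost barrier, bound the nonnegative quantity $\|N(s)-N\|_2^2$ by its sum over all barrier positions in the two windows. The probabilities of these positions add up to at most $CR_j^{2\kappa}\lesssim1$. For each fixed choice, Proposition 5 applies with length $4R_j$ and height $W_j$, by our condition on $\kappa$.

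The mean square norm of the $j$-th term is thus

$$\lesssim1+R_j^{1/2-2/a}\big(t+R_j^{1/2}\big)\lesssim1+tR^{1/2-2/a},$$

where we used $a<2$. There are at most $C\log t$ terms. ∎

## IV. Results

The theorems below concern the infinite chain (1), for any $\Delta$ and any density satisfying (A1) and (A2).

### A. Transferred spin

**Theorem 1.** *For every $b>b_a$ there is a constant $C$ such that $\mathcal V(t)\le Ct^b$ for all $t\ge1$.*

*Proof.* By the Lieb–Robinson bound we may restrict the chain to $[-t^2,t^2]$. Apply Proposition 6 at site $0$ with $R=t^{b_a}$. By (3), $\|Q_0-Q_{x(0)}\|_2^2\le2R$. Hence

$$\mathcal V(t)\lesssim R+tR^{1/2-2/a}=2t^{b_a}.$$

Now take $\kappa$ small. ∎

The exponent $b_a$ is below $1/2$ exactly when $a<4/3$.

### B. Local spin correlations

With heavy tails, the disorder average of $\bar C_i$ can be dominated by nearly frozen spins. We therefore give a bound for individual samples.

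**Theorem 2.** *Let $b>b_a$. Almost surely, for every site $i$, we have $\bar C_i(t)\ge t^{-b}$ for all sufficiently large $t$.*

*Proof.* Define the matrix

$$\mathsf C_{ik}=4\langle S^z_i,(1+t^2\mathcal L^2)^{-1}S^z_k\rangle .$$

The operators $2S^z_i$ are orthonormal, so $0\le\mathsf C\le1$. Let $I$ be an interval of $\ell$ sites, with indicator vector $\mathbf 1_I$ and spin $N$. Then

$$Y:=(\mathbf 1_I,(1-\mathsf C)\mathbf 1_I)=\frac2t\int_0^\infty e^{-s/t}\|N(s)-N\|_2^2\,ds .$$

Choose $b_a<b'<b''<b$. Equation (3) and Theorem 1 give $\mathbb EY\le Ct^{b'}$, uniformly in $\ell$.

Let $A=\{i\in I:\mathsf C_{ii}<1/(4\ell)\}$. Positivity gives $(\mathbf 1_A,\mathsf C\mathbf 1_A)\le|A|^2/(4\ell)$. Applying the Cauchy–Schwarz inequality to $\mathsf C$ and to $1-\mathsf C$,

$$|A|=(\mathbf 1_A,\mathsf C\mathbf 1_I)+(\mathbf 1_A,(1-\mathsf C)\mathbf 1_I)\le\tfrac12|A|+\sqrt{|A|\,Y}.$$

Thus $|A|\le4Y$. By translation invariance,

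$$\mathbb P\big(\bar C_i(t)<1/(16\ell)\big)\le Ct^{b'}/\ell .$$

Take $\ell=\lceil t^{b''}\rceil$ and apply the Borel–Cantelli lemma along $t=2^n$. By (2), $\bar C_i$ is nonincreasing in $t$, which extends the bound to all large times. ∎

### C. Conductivity

The total current also involves correlations between different bonds. We control them by cutting the chain into blocks, at the price of a weaker exponent.

**Theorem 3.** *For every $\gamma>\gamma_a$ we have $M(t)\le Ct^\gamma$ for $t\ge1$. Consequently, for $0<\omega\le1$,*

$$\frac1\omega\,\sigma([-\omega,\omega])\le C\omega^{1-\gamma}.$$

*Proof.* The second statement follows from the first by setting $t=1/\omega$ in (4). For the first, we write the current as a time derivative plus a small remainder, as in Refs. [4,5].

*Step 1: blocks.* Let $\ell=\lceil t^{2a/3}\rceil$ and $n=\lceil t^4\rceil$. Take an open chain of length $L=(2n+3)\ell$. Its dipole moment $D=\sum_iiS^z_i$ obeys $D(t)-D=\sum_iQ_i(t)$.

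By the Lieb–Robinson bound, $\langle Q_i,Q_k\rangle$ decays exponentially for $|i-k|>Ct$. The ends therefore contribute only $O(t^4)$, and

$$M(t)=L^{-1}\,\mathbb E\|D(t)-D\|_2^2+O(1). \tag{11}$$

Define $W$ by $\mathbb P(|h_0|\ge W)=\ell^{\kappa-1}$, so that $g:=1/W\lesssim t^{-2/3}$. For $b=1,\dots,n$, let $x_b$ be the leftmost barrier of height $W$ in $[2b\ell,(2b+1)\ell]$. As before, the event that one is missing is negligible. Set $x_0=0$ and $x_{n+1}=L+1$. Block $b$ consists of the sites strictly between $x_b$ and $x_{b+1}$, and has at most $3\ell$ sites.

With $O=\prod_bO_{x_b}$, Lemma 3 gives

$$H'=O^\dagger HO=H_*+\sum_b(v_b+e_b).$$

Here $v_b$ and $e_b$ are the second and third terms of (8), and the first term is included in $H_*$. The barrier spins commute with $H_*$. Once they are fixed, $H_*$ is a sum of decoupled open chains with shifted end fields.

Each quantity averaged below involves at most three of the $x_b$. As in Proposition 6, we sum over their positions at a cost $C\ell^{3\kappa}\lesssim1$. We may then fix the $h_{x_b}$ and average freely over the fields inside the blocks.

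*Step 2: the dipole of one block.* Let $D_b$ be the part of $D$ in block $b$, and let

$$Z_b(s)=e^{isH_*}D_be^{-isH_*}-D_b .$$

This is the sum of the transfers $Q_i(s)$ of the decoupled block. Apply Proposition 6 with $R=t^{\gamma_a/2}$, and write $Q_i=(Q_i-Q_{x(i)})+Q_{x(i)}$.

By (3), the first parts add up to the change of an operator $\sum_kc_kS^z_k$ with $|c_k|\le2R$. The second parts are bounded by the triangle inequality. For $s\le t$ we obtain

$$\mathbb E\|Z_b(s)\|_2^2\lesssim\ell R^2+\ell^2\big(1+tR^{1/2-2/a}\big)\lesssim\Theta:=\ell\,t^{\gamma_a}. \tag{12}$$

The last step uses $\gamma_a\ge2a/3$ and $R^{3/2+2/a}=t^{1+2a/3}$.

Define

$$F_b=-\frac1t\int_0^tZ_b(s)\,ds,\qquad \tilde D=D-\sum_bF_b .$$

Then $\mathbb E\|F_b\|_2^2\lesssim\Theta$ and $i[H_*,\tilde D]=t^{-1}\sum_bZ_b(t)$. Each $F_b$ acts on $[x_b,x_{b+1}]$ and commutes with the barrier spins.

*Step 3: the links.* With $\mathcal L_*=[H_*,\cdot\,]$, define

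$$r_b=i[v_b,\tilde D]=i[v_b,D-F_{b-1}-F_b],\qquad G_b=(g+i\mathcal L_*)^{-1}r_b .$$

Fix the barrier spins. Then $r_b$ is a sum of six terms of the form $S^\pm\otimes Y$, with coefficients at most $Cg$. In each term $S^\pm$ acts on an end site of one adjacent block. The operator $Y$ acts on the other block and does not depend on the fields of the first. By (12), its mean square norm is $\lesssim\Theta$.

The autocorrelation of such a term under $H_*$ factorizes. The factor from $Y$ is at most $\|Y\|_2^2$ in modulus. The factor from $S^\pm$, averaged over its own block, is $O((1+s)^{-3/2})$ by Lemma 4. As in (9), this gives

$$\mathbb E\|G_b\|_2^2\lesssim g^2\cdot g^{-1}\Theta=g\,\Theta . \tag{13}$$

*Step 4: summation.* Put $\hat D=\tilde D-\sum_bG_b$, with $G_0=e_0=0$. Since $r_b=gG_b+i[H_*,G_b]$, we have $i[H',\hat D]=\sum_br_b'$, where

$$r'_b=t^{-1}Z_b(t)+i[e_b,\tilde D]+gG_b-i[H'-H_*,G_b].$$

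The operator $e_b$ is local and conserves the total spin, so $\|[e_b,D]\|\le Cg^2$. The operator $G_b$ acts on $[x_{b-1},x_{b+1}]$, so it meets at most three links. Equations (12) and (13) then give

$$t^2\,\mathbb E\|r'_b\|_2^2\lesssim\Theta\,(1+t^2g^4+t^2g^3)\lesssim\Theta .$$

We now compare $D$ with $\hat D$ in the transformed frame:

$$\|D(t)-D\|_2\le2\|O^\dagger DO-D\|_2+2\Big\|\sum_b(F_b+G_b)\Big\|_2+t\Big\|\sum_br'_b\Big\|_2 .$$

The difference $O^\dagger DO-D$ is a sum of $n$ local terms of norm at most $Cg$. In all three sums the terms are traceless, and each overlaps only a bounded number of others. Traceless operators with disjoint supports are orthogonal. Hence $\mathbb E\|D(t)-D\|_2^2\lesssim n\Theta$.

By (11), $M(t)\lesssim\Theta/\ell=t^{\gamma_a}$. ∎

The condition $\gamma_a<1$ is $8a^2+3a<12$, which gives the range in (iii). At $a=1$ we have $\gamma_a=20/21$.

## V. Discussion

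For smooth distributions with $a<4/3$, the Heisenberg chain has no diffusive regime at any nonzero disorder strength. The proof uses locality, spin conservation and the distribution of the fields. It does not use integrability, a small interaction or an assumption on level statistics.

The method has two limitations. First, it needs unbounded fields. It leaves the weak uniform disorder of Ref. [1] open, and does not conflict with the diffusion reported for that case in Ref. [3].

Second, the bounds are one-sided and probably not sharp. A heuristic resistor model [2] with resistances $h_i^2$ predicts $z=1+2/a$, and hence subdiffusion for all $a<2$. Our estimate bounds the transfer through a barrier by $g^2t$, whereas hops in independent directions would give $\sqrt{g^2t}$. Closing this gap would require control of the correlations between successive hops.

We have not proved the scaling relation $\alpha+2\beta=1$. Its form does appear when the conductivity is measured on a segment of $\ell\approx t^b$ bonds. For any $b>b_a$, Theorem 1 and the triangle inequality give

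$$\frac1{\ell t}\,\mathbb E\Big\|\sum_{i=1}^{\ell}Q_i(t)\Big\|_2^2\le Ct^{-(1-2b)} .$$

This vanishes as a power throughout $a<4/3$. Extending it to the total current would improve Theorem 3 to $\alpha\ge1-2b_a$.

## Appendix: Proof of Lemma 3

Write $T=T^{(x)}$ and $H=h_xS^z_x+T+H_1$, so that $H_1$ commutes with $S^z_x$. For a Hermitian operator $Y=Y^++Y^-$ with $[S^z_x,Y^\pm]=\pm Y^\pm$, define

$$A(Y)=-\frac{Y^+-Y^-}{h_x}.$$

This operator is anti-Hermitian, and $[h_xS^z_x,A(Y)]=-Y$.

The hopping $T$ has this form, with $T^+=\frac12S^+_x(S^-_{x-1}+S^-_{x+1})$. Put $A=A(T)$ and $Y=[H_1,A]$. Then $Y$ also has this form. It acts on $[x-2,x+2]$ and has norm $O(W^{-1})$. Since $[H,A]=-T+[T,A]+Y$,

$$e^{-A}He^{A}=H+\int_0^1e^{-sA}[H,A]\,e^{sA}\,ds=H-T+\tfrac12[T,A]+Y+O(W^{-2}).$$

Next conjugate by $e^{A(Y)}$, where $\|A(Y)\|=O(W^{-2})$. The commutator with $h_xS^z_x$ cancels $Y$. All other new terms act on $[x-3,x+3]$ and have norm $O(W^{-2})$, because they involve only the bounded fields within distance two of $x$.

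Take $O_x=e^Ae^{A(Y)}$. Every operator used conserves the total $S^z$. Finally, $\frac12[T,A]=[T^+,T^-]/h_x$, and

$$[T^+,T^-]=\tfrac14\big(2S^z_x-S^z_{x-1}-S^z_{x+1}\big)+\tfrac12S^z_x\big(S^+_{x-1}S^-_{x+1}+\mathrm{h.c.}\big).$$

This is Eq. (8). ∎
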